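\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}
\newcommand{\MH}{\mathcal{M}_H}
\newcommand{\AH}{\mathcal{A}_H}
\newcommand{\Ut}{\mathcal{U}_t}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\sfl}{\mathrm{sf}}
\newcommand{\Tver}{T^{\mathrm{ver}}}
\newcommand{\Thor}{T^{\mathrm{hor}}}
\newcommand{\Lhat}{\widehat{L}}
\newcommand{\nablahat}{\widehat{\nabla}}
\newcommand{\nablau}{\nabla^{\mathrm{u}}}
\DeclareMathOperator{\End}{End}
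\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the semi-flat asymptotics\\ of the Hitchin metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mochizuki proved that the Hitchin metric approaches the semi-flat metric
exponentially fast along the ray $(E,t\theta)$, locally uniformly in
$(E,\theta)$, for Higgs bundles of degree $0$ and any rank with smooth
spectral curve. We give a short proof of this theorem. The Chern connection
of a harmonic metric induces a flat connection on the spectral line bundle,
and we compare the two metrics by differentiating its monodromy.
No approximate solution is constructed, and no estimate is needed near the
ramification points.

\vspace{.1in}
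\noindent
MSC: 53C07, 53C26, 14H70.\\
Keywords: Higgs bundle, Hitchin metric, semi-flat metric, spectral curve.
\end{abstract}

\section{Introduction}

\subsection{Two metrics on the moduli space of Higgs bundles}

\subsubsection{Hitchin metric}

Fix a compact connected Riemann surface $X$ of genus $g\geq 2$ and an
integer $n\geq 1$. We write $\MH$ for the moduli space of stable Higgs
bundles $(E,\theta)$ on $X$ with rank $n$ and degree $0$. Hitchin \cite{H1}
and Simpson \cite{S1} showed that each of them admits a Hermitian metric $h$
whose Chern connection $\nabla$ solves
\begin{equation}
\label{eq:Hitchin}
 R(\nabla)+[\theta,\theta^{\dagger}]=0,
\end{equation}
where $R(\nabla)$ is the curvature and $\dagger$ is the $h$-adjoint.
A tangent vector at $(E,\theta)$ is represented by a unique harmonic
$\End(E)$-valued $1$-form $v=\phi+\psi$, with $\phi$ of type $(1,0)$ and
$\psi$ of type $(0,1)$. The Hitchin metric $g_H$ is the Hermitian metric
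with norm
\begin{equation}
\label{eq:gH}
 \|v\|_H^2=2\ii\int_X
 \tr\bigl(\phi\wedge\phi^{\dagger}-\psi\wedge\psi^{\dagger}\bigr).
\end{equation}

\subsubsection{Semi-flat metric}

The characteristic polynomial of $\theta$ defines the Hitchin fibration
$\Phi_H:\MH\to\AH=\bigoplus_{j=1}^nH^0(X,K_X^j)$. Each $a\in\AH$ cuts out a
spectral curve $\Sigma_a\subset T^{\ast}X$. Let $\AH'$ be the open set where
$\Sigma_a$ is smooth, and put $\MH'=\Phi_H^{-1}(\AH')$.

The integrable system $\MH'\to\AH'$ and a Hitchin section determine a second
metric $g_{\sfl}$, the semi-flat metric \cite[\S3]{Freed}. At a point with
spectral curve $\Sigma$, a tangent vector $v$ has a vertical component,
which is an anti-holomorphic $1$-form $\beta(v)$ on $\Sigma$, and a
horizontal component, which is a holomorphic $1$-form $\nu(v)$ on $\Sigma$.
(The definitions are recalled in \S\ref{subsec:spectral}.) Its semi-flat
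norm is given by
\begin{equation}
\label{eq:gsf}
 \|v\|_{\sfl}^2=\|\beta(v)\|^2+\|\nu(v)\|^2,
\end{equation}
where $1$-forms on $\Sigma$ carry the Hermitian product
\[
 \langle\xi_1,\xi_2\rangle
 =2\ii\int_{\Sigma}\Bigl(\xi_1^{1,0}\wedge\overline{\xi_2^{1,0}}
 -\xi_1^{0,1}\wedge\overline{\xi_2^{0,1}}\Bigr).
\]
Both metrics are normalized as in \cite[\S1.1]{M2}.

\subsubsection{The theorem of Mochizuki}

Write $g_H=g_{\sfl}\cdot s$ with an automorphism $s$ of $T\MH'$. The
following is the main theorem of \cite{M2}. It confirms a consequence of a
conjecture of Gaiotto, Moore and Neitzke \cite{GMN}.

\begin{thm}[Theorem \ref{thm:main}]
\label{thm:intro}
Let $K\subset\MH'$ be compact. There are $B_1,B_2>0$ such that
\[
 \bigl|(s-\id)_{(E,t\theta)}\bigr|_{g_{\sfl}}\leq B_1e^{-B_2t}
\]
for all $(E,\theta)\in K$ and $t\geq 1$.
\end{thm}

We prove it anew. Besides the Hodge theory of compact curves, we assume only
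the foundational facts (F1) and (F2) of \S\ref{sec:prelim}, which underlie
the definitions of the two metrics.

\subsection{Previous works}

\subsubsection{Proofs by approximation}

In rank two, Mazzeo, Swoboda, Weiss and Witt described the solutions of
(\ref{eq:Hitchin}) for large $t$ by gluing \cite{MSWW1}, and compared the
metrics up to a polynomially decaying error \cite{MSWW2}. Dumas and Neitzke
\cite{DN} found a cancellation which gives exponential decay on the Hitchin
section. Fredrickson \cite{Fredrickson} used it to treat generic rays in any
rank.

To our knowledge, the only earlier proof which allows arbitrary ramification
is that of \cite{M2}. It describes the horizontal classes by locally defined
symmetric pairings. It builds almost harmonic forms by patching, using
solutions of Dirichlet problems and the convergence theorem of Mochizuki and
Szab\'o \cite{MS}. It then corrects these forms by means of a uniform
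eigenvalue bound and elliptic estimates. Our proof has none of these steps.

\subsubsection{Sources of the ideas used here}

Our one analytic estimate, Proposition \ref{prop:disc}, is not new. It is a
weak form of Mochizuki's asymptotic orthogonality \cite[\S2]{M1}, which
derives from Simpson's main estimate \cite{S2} and is also an input to
\cite{M2}. We include a proof by their method. The description of $\nu(v)$
as the diagonal part of $\phi$ (Lemma \ref{lem:nu}) appears in \cite{M2},
with a different proof.

Restricting a connection to the eigenlines of a Higgs field is a familiar
step in WKB analysis. In rank two, connections on the spectral curve with
residue $-1/2$ at the ramification points occur in the work of Arinkin
\cite{Arinkin}; see also Bridgeland \cite{Bridgeland}. Closest to our
argument is \cite[\S1.2]{M3}. There, in rank two, Mochizuki introduces the
form $\omega$ of Proposition \ref{prop:flat}, up to sign, and shows that it
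is holomorphic. He uses it, together with the method of \cite{M2}, to refine
the rate of decay.

Cao \cite{Cao} studies certain parabolic moduli spaces of complex dimension
two. In that work an upper bound for $g_H$ is obtained from explicit
representatives, and the lower bound follows because the two metrics share a
holomorphic symplectic form. Proposition \ref{prop:linear} uses the
symplectic form in a similar spirit. The new ingredient here is the
variational formula of Proposition \ref{prop:variation}, which makes it
unnecessary to construct any representatives.

\subsection{Outline}

If $v=\phi+\psi$ is harmonic, so is $Jv=\psi^{\dagger}-\phi^{\dagger}$.
Hence $v$ determines a second anti-holomorphic $1$-form
$\mu(v)=\overline{\nu(Jv)}$ on $\Sigma$. By linear algebra, the two metrics
are close as soon as $\beta$ and $\mu$ are close
(Proposition \ref{prop:linear}).

The form $\beta(v)$ is the $(0,1)$-part of the derivative of the angle
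coordinate on the Hitchin fibres. That coordinate is the monodromy of a flat
unitary connection on a twist of the spectral line bundle $L$. Let $p$ be
the eigenprojection of $\theta$ onto $L$. The connection $p\circ\nabla$ on
$L$ is also flat, and after the twist it differs from the unitary one by a
holomorphic $1$-form $\omega$ on the compact curve $\Sigma$
(Proposition \ref{prop:flat}). We differentiate its monodromy and obtain an
exact formula for $\beta(v)-\mu(v)$ (Proposition \ref{prop:variation}).

Monodromy can be computed on loops which stay away from the ramification
points. Accordingly, each term of the formula is controlled by
$p-p^{\dagger}$ and $\nabla p$ on a fixed compact set without ramification.
On such a set they are exponentially small (Proposition \ref{prop:disc}).

\section{Preliminaries}
\label{sec:prelim}

Endomorphisms are measured by $|A|^2=\tr(AA^{\dagger})$. For pointwise norms
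of forms we fix a conformal metric on $X$. We set
$(A\,dz)^{\dagger}=A^{\dagger}d\zbar$ and
$(A\,d\zbar)^{\dagger}=A^{\dagger}dz$. Paths are parametrized by a small real
number $\tau$. A dot denotes the derivative at $\tau=0$, and we drop the
argument $\tau$ when it is $0$.

\subsection{Harmonic $1$-forms}

Let $(\nabla,\theta)$ solve (\ref{eq:Hitchin}), and write
$\nabla=\del_E+\delbar_E$. An $\End(E)$-valued $1$-form $v=\phi+\psi$ is
harmonic if
$(\delbar_E+\ad\theta)v=(\del_E+\ad\theta^{\dagger})v=0$. In a local
coordinate, with $\theta=f\,dz$, $\phi=\phi_0\,dz$ and
$\psi=\psi_0\,d\zbar$, these equations read
\begin{equation}
\label{eq:harmonic}
 \nabla_{\zbar}\phi_0=[f,\psi_0],
 \qquad
 \nabla_z\psi_0=[f^{\dagger},\phi_0].
\end{equation}
We use the gauge-theoretic construction of $\MH$ (\cite[\S\S5--6]{H1},
\cite{S1}) in the following form.

\begin{description}
\item[(F1)] The tangent space $T=T_{(E,\theta)}\MH$ is the space of harmonic
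$1$-forms. The velocity of a smooth path of Higgs structures
$(\delbar_E(\tau),\theta(\tau))$ on $E$ is the harmonic form congruent to
$\dot{\delbar}_E+\dot\theta$ modulo the image of $\delbar_E+\ad\theta$.
Every $v=\phi+\psi\in T$ is the velocity of a smooth path of solutions
$(\nabla(\tau),\theta(\tau))$ on the fixed Hermitian bundle $(E,h)$ such that
\begin{equation}
\label{eq:path}
 \dot\theta=\phi,\qquad \dot\nabla=\psi-\psi^{\dagger}.
\end{equation}
\end{description}

The holomorphic symplectic form of $\MH$ is
$\Omega(u,v)=\int_X\tr(u\wedge v)$. Put
\[
 Jv=\psi^{\dagger}-\phi^{\dagger}.
\]
The adjoints of the equations (\ref{eq:harmonic}) say that $Jv$ is harmonic.
Thus $J$ is an anti-linear map $T\to T$; it is one of the complex structures
of Hitchin's hyperk\"ahler structure. Directly from (\ref{eq:gH}),
\begin{equation}
\label{eq:J}
 J^2=-1,\qquad \|Jv\|_H=\|v\|_H,\qquad g_H(u,v)=-2\ii\,\Omega(u,Jv).
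\end{equation}

\subsection{Spectral data}
\label{subsec:spectral}

For $a\in\AH'$, let $\pi:\Sigma=\Sigma_a\to X$ be the projection, and let
$\eta$ be the tautological section of $\pi^{\ast}K_X$. The second fact we use
is the spectral correspondence \cite{H2,BNR}.

\begin{description}
\item[(F2)] The curve $\Sigma_a$ is connected. The map
$L\mapsto(\pi_{\ast}L,\pi_{\ast}\eta)$ identifies
$\Pic^{n(n-1)(g-1)}(\Sigma_a)$ with $\Phi_H^{-1}(a)$, holomorphically in
$a\in\AH'$. These fibres are Lagrangian for $\Omega$.
\end{description}

\subsubsection{The vertical and horizontal components}

Choose $K_X^{1/2}$ and put $N=\pi^{\ast}K_X^{(n-1)/2}$. The Hitchin section
is given by $L=N$. For any $L$ as in (F2), the line bundle
$\Lhat=L\otimes N^{-1}$ has degree $0$. It therefore has a unique flat
unitary connection $\nablau$ inducing its holomorphic structure. We write the
monodromy of $\nablau$ along a loop $\gamma$ as
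$\exp(-\int_{\gamma}\vartheta)$. This defines the angle coordinate
\[
 \vartheta\in H^1(\Sigma,\ii\,\RR)\big/H^1(\Sigma,2\pi\ii\,\ZZ).
\]
Over a ball in $\AH'$, the cohomology groups of the curves $\Sigma_a$ are
canonically identified. There $(\Phi_H,\vartheta)$ is a smooth trivialization
of the torus bundle $\MH'$, in which the Hitchin section is $\vartheta=0$.
The vertical and horizontal subspaces of $T$ are $\Tver=\ker d\Phi_H$ and
$\Thor=\ker d\vartheta$.

We identify $H^1(\Sigma,\CC)$ with the space of harmonic $1$-forms on
$\Sigma$, and set
\[
 \beta(v)=\bigl(d\vartheta(v)\bigr)^{0,1}.
\]
Let $b$ be a $(0,1)$-form on $\Sigma$ with harmonic part $b_0$. Then
$(\Lhat,\delbar+\tau b)$ is isomorphic to $(\Lhat,\delbar+\tau b_0)$, whose
flat unitary connection is $\nablau+\tau(b_0-\overline{b_0})$. Hence the
velocity $u\in\Tver$ of the path $(L,\delbar+\tau b)$ satisfies
\begin{equation}
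\label{eq:beta-vertical}
 \beta(u)=b_0.
\end{equation}
So $\beta$ is the projection to $\Tver$ along $\Thor$, followed by the usual
isomorphism $\Tver\simeq H^1(\Sigma,\mathcal{O}_{\Sigma})$.

By Serre duality, each $v\in T$ determines a unique holomorphic $1$-form
$\nu(v)$ on $\Sigma$ such that
\begin{equation}
\label{eq:nu}
 \Omega(u,v)=\int_{\Sigma}\beta(u)\wedge\nu(v)
 \qquad (u\in\Tver).
\end{equation}
Since $\Tver$ is Lagrangian, $\ker\nu=\Tver$, and $\nu$ identifies $\Thor$
with $H^0(\Sigma,K_{\Sigma})$. These are the maps $\beta$ and $\nu$ in
(\ref{eq:gsf}). We also introduce the anti-holomorphic $1$-form
\[
 \mu(v)=\overline{\nu(Jv)}.
\]

\subsubsection{The eigenprojection}

Let $D(a)\subset X$ be the set of critical values of $\pi$, and put
$\Sigma^{\circ}=\pi^{-1}(X\setminus D(a))$. For $x\notin D(a)$, the
decomposition of $E_x$ into eigenlines of $\theta$ is
$E_x=\bigoplus_{\pi(y)=x}L_y$. Let $p_y$ be the projection onto $L_y$ in this
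decomposition. Then $p$ is a holomorphic idempotent endomorphism of
$\pi^{\ast}E$ over $\Sigma^{\circ}$. It commutes with $\theta$, and its image
is $L_{|\Sigma^{\circ}}$. We omit $\pi^{\ast}$ when we pull back
$\nabla,\theta,\phi$ and $\psi$ to $\Sigma^{\circ}$.

\begin{lem}
\label{lem:nu}
For $v=\phi+\psi\in T$, the following hold on $\Sigma^{\circ}$:
\[
 \nu(v)=\tr(p\,\phi),\qquad
 \overline{\mu(v)}=\tr(p\,\psi^{\dagger}),\qquad
 \mu(v)=\tr(p^{\dagger}\psi).
\]
\end{lem}
\pf
Let $b$ be a $(0,1)$-form with compact support in $\Sigma^{\circ}$. Summing
$b\,p$ over the sheets of $\pi$ gives an $\End(E)$-valued $(0,1)$-form $F_b$
on $X$ which vanishes near $D(a)$. The line bundle $(L,\delbar+\tau b)$
corresponds to the Higgs bundle $(E,\delbar_E+\tau F_b,\theta)$. By (F1), the
velocity of this path has the form $u=F_b+(\delbar_E+\ad\theta)\sigma$. As
$(\delbar_E+\ad\theta)v=0$, the Stokes formula gives
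\[
 \Omega(u,v)=\int_X\tr(F_b\wedge\phi)=\int_{\Sigma}b\wedge\tr(p\,\phi).
\]
On the other hand, $b-\beta(u)$ is $\delbar$-exact by
(\ref{eq:beta-vertical}), so that $\Omega(u,v)=\int_{\Sigma}b\wedge\nu(v)$.
Since $b$ is arbitrary, the first equality follows. The second is the first
applied to $Jv$, and the third is the complex conjugate of the second.
\hfill\qed

\subsection{An estimate on a disc}

The next proposition and the method of its proof come from \cite{S2} and
\cite[\S2]{M1}.

\begin{prop}
\label{prop:disc}
Let $M,t\geq 1$. Consider a Higgs bundle of rank $n$ with $\theta=f\,dz$ and a
solution of {\rm(\ref{eq:Hitchin})}, on a neighbourhood of
$\{|z|\leq 1\}$. Suppose that the eigenvalues of $f$ satisfy
$|\lambda_i|\leq Mt$ and $|\lambda_i-\lambda_j|\geq t/M$ $(i\neq j)$ on this
disc. Let $p$ be the projection onto one eigenline along the others. Then
there are $C,c>0$, depending only on $n$ and $M$, such that
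\[
 |f|\leq Ct,\qquad |p|\leq C,\qquad |p-p^{\dagger}|\leq Ce^{-ct}
 \qquad\mbox{on $\{|z|\leq 1/8\}$,}
\]
and the $L^2$-norm of $\nabla p$ on $\{|z|\leq 1/8\}$ is at most $Ce^{-ct}$.
\end{prop}
\pf
We may assume $n\geq 2$. Let $\sigma$ be a holomorphic endomorphism commuting
with $f$. By (\ref{eq:Hitchin}), we have
$\nabla_{\zbar}\nabla_z\sigma=[[f,f^{\dagger}],\sigma]
=[f,[f^{\dagger},\sigma]]$, and hence
\begin{equation}
\label{eq:Bochner}
 \del_z\del_{\zbar}|\sigma|^2
 =|\nabla_z\sigma|^2+\bigl|[f^{\dagger},\sigma]\bigr|^2.
\end{equation}

We first take $\sigma=f$. The matrices $A$ with $|A|=1$ and spectral radius
at most $(2n)^{-1/2}$ form a compact set which contains no normal matrix. So
$|[A^{\dagger},A]|^2\geq c_0$ on this set, for some $c_0>0$. It follows that
$\del_z\del_{\zbar}|f|^2\geq c_0|f|^4$ wherever $|f|^2\geq 2nM^2t^2$. Put
\[
 G_0=\frac{m}{(1-|z|^2)^{2}},\qquad m=\max\{6/c_0,\,2nM^2t^2\}.
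\]
Then $\del_z\del_{\zbar}G_0=m(2+4|z|^2)(1-|z|^2)^{-4}\leq c_0G_0^2$. The
function $|f|^2-G_0$ tends to $-\infty$ as $|z|\to 1$. At a positive maximum
it would satisfy
$0\geq\del_z\del_{\zbar}(|f|^2-G_0)\geq c_0(|f|^4-G_0^2)>0$, which is absurd.
Thus $|f|^2\leq G_0$, and $|f|\leq Ct$ on $\{|z|\leq 3/4\}$.

We next take $\sigma=p$. At a point of $\{|z|\leq 3/4\}$, choose an
orthonormal basis whose first vector spans the image of $p$. In block form,
\[
 p=\begin{pmatrix}1&x\\0&0\end{pmatrix},
 \qquad
 f=\begin{pmatrix}\lambda&y\\0&f'\end{pmatrix},
\]
and $[f,p]=0$ means $y=x(\lambda-f')$. The entries of $\lambda-f'$ are
$O(t)$, and $|\det(\lambda-f')|\geq(t/M)^{n-1}$. By Cramer's rule,
$|y|\geq\kappa t|x|$ for some $\kappa=\kappa(n,M)>0$. Since $|y|\leq Ct$, the
smooth function
\[
 w=|p|^2-1=|x|^2=\tfrac12|p-p^{\dagger}|^2
\]
is bounded by some $C_1=C_1(n,M)$ on $\{|z|\leq 3/4\}$. The upper right block
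of $[f,p^{\dagger}]$ is $-y$, so
$|[f^{\dagger},p]|=|[f,p^{\dagger}]|\geq|y|$. Therefore (\ref{eq:Bochner})
gives
\begin{equation}
\label{eq:w}
 \del_z\del_{\zbar}w\geq|\nabla_zp|^2+\kappa^2t^2w
 \qquad\mbox{on $\{|z|\leq 3/4\}$.}
\end{equation}
The function $G_1=\cosh(2\kappa t\re z)+\cosh(2\kappa t\im z)$ satisfies
$\del_z\del_{\zbar}G_1=\kappa^2t^2G_1$, and $G_1\geq e^{\kappa t}/2$ on
$\{|z|=3/4\}$. By the maximum principle, $w\leq 2C_1e^{-\kappa t}G_1$. In
particular, $w\leq 4C_1e^{-\kappa t/2}$ on $\{|z|\leq 1/4\}$.

Finally, fix a smooth function $\chi\geq 0$ which is supported in
$\{|z|<1/4\}$ and equals $1$ on $\{|z|\leq 1/8\}$. By (\ref{eq:w}),
\[
 \int\chi\,|\nabla_zp|^2\leq\int w\,\del_z\del_{\zbar}\chi
 \leq Ce^{-\kappa t/2}.
\]
As $\nabla_{\zbar}p=0$, this proves the last claim.
\hfill\qed

\section{The flat connection on the spectral line bundle}

The results of this section are exact. They do not require the Higgs field
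to be large.

\subsection{Construction}

Let $(E,\theta)\in\MH'$, with spectral data $(\Sigma,L)$, and let $\nabla$
solve (\ref{eq:Hitchin}). Over $\Sigma^{\circ}$, we regard $L$ as the image
of $p$ and give it the connection
\[
 \nabla^L=p\circ\nabla.
\]

The line bundle $N$ also has a natural connection over $\Sigma^{\circ}$.
Locally, write $\theta=f\,dz$ and $\eta=\lambda\,dz$, and let
$P(z,\lambda)=\det(\lambda-f(z))$ be the equation of $\Sigma$. Then
$\delta=\del_{\lambda}P\cdot(dz)^{n-1}$ is a global holomorphic section of
$\pi^{\ast}K_X^{n-1}=N^2$, without zeros on $\Sigma^{\circ}$. Let $\nabla^N$
be the connection for which the local square roots of $\delta$ are parallel.
It is holomorphic, and its monodromy takes values in $\{\pm1\}$.

Let $\nablahat$ be the connection on $\Lhat_{|\Sigma^{\circ}}$ induced by
$\nabla^L$ and $\nabla^N$.

\begin{prop}
\label{prop:flat}
The connection $\nabla^L$ is flat, and $\nablahat$ extends to a holomorphic
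connection on $\Lhat$ over $\Sigma$. Consequently,
$\omega=\nablahat-\nablau$ is a holomorphic $1$-form on $\Sigma$.
\end{prop}
\pf
The $(0,1)$-part of $\nabla^L$ is the holomorphic structure of $L$. Its
curvature is
\[
 \tr\bigl(p\,R(\nabla)\bigr)+\tr\bigl(p\,\nabla p\wedge\nabla p\bigr).
\]
The first term equals $-\tr(p[\theta,\theta^{\dagger}])$, which vanishes
because $p$ commutes with $\theta$. The second vanishes because $\nabla p$ is
of type $(1,0)$. Thus $\nabla^L$ is flat, and $\nablahat$ is a holomorphic
connection over $\Sigma^{\circ}$.

Let $Q\in\Sigma\setminus\Sigma^{\circ}$ have ramification index $r\geq 1$.
Choose coordinates $\zeta$ centred at $Q$ and $z$ centred at $\pi(Q)$ with
$z=\zeta^r$, and a holomorphic frame $e$ of $L$ near $Q$. Near $\pi(Q)$, we
have $E=E_Q\oplus E'$. Here $E_Q$ has the holomorphic frame
$e_j=\pi_{\ast}(\zeta^je)$ $(0\leq j<r)$, and $E'$ comes from the other
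points over $\pi(Q)$. For $z\neq0$, we have
$e_j(z)=\sum_{\zeta^r=z}\zeta^je(\zeta)$. Hence, on a punctured neighbourhood
of $Q$,
\[
 p\,e_j=\zeta^je,\qquad p\,E'=0,\qquad
 e=\frac1r\sum_{j=0}^{r-1}\zeta^{-j}e_j.
\]
Write $\nabla e_j\equiv\sum_kA_{kj}\,dz\,e_k$ modulo $E'$. The functions
$A_{kj}$ are smooth at $z=0$. Since $dz=r\zeta^{r-1}d\zeta$, we find
\begin{equation}
\label{eq:residue}
 \nabla^Le=\Bigl(-\frac{r-1}{2\zeta}
 +\sum_{j,k=0}^{r-1}A_{kj}\,\zeta^{k+r-1-j}\Bigr)d\zeta\cdot e.
\end{equation}
No exponent in the sum is negative, so the sum is bounded near $Q$.

Because $\Sigma$ is smooth,
$dz/\del_{\lambda}P=-d\lambda/\del_zP$ is a nowhere vanishing holomorphic
$1$-form near $Q$. So $\delta$ vanishes at $Q$ to order exactly $r-1$. If
$e_N$ is a holomorphic frame of $N$ and $\delta=\delta_0e_N^2$, then
$\nabla^Ne_N=-\frac12(d\delta_0/\delta_0)\,e_N$, which has the same polar part
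as (\ref{eq:residue}). The connection form of $\nablahat$ in the frame
$e\otimes e_N^{-1}$ is therefore bounded and holomorphic on a punctured disc,
and it extends across $Q$.
\hfill\qed

\subsection{Variation of the monodromy}

\subsubsection{Setting}
\label{subsec:setting}

Fix $a_0\in\AH'$. Choose a non-empty finite subset of $X$ containing
$D(a_0)$. Remove from $X$ small open discs around its points, with disjoint
closures, and call the remaining compact surface $W$. Choose an open ball $B$
around $a_0$ such that $\overline{B}\subset\AH'$ and $D(a)\cap W=\emptyset$
for all $a\in\overline{B}$.

As $\overline{B}$ is contractible, the coverings $\pi^{-1}(W)\to W$ for
$a\in\overline{B}$ are all identified with one covering $S\to W$. Likewise,
the spaces $H^1(\Sigma_a,\CC)$ are identified with one space $\HH$,
compatibly with restriction to $S$. The complement of $S$ in $\Sigma_{a_0}$
is a disjoint union of discs. So restriction is injective, and we regard
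\[
 \HH\subset H^1(S,\CC).
\]
Let $\Pi_a:\HH\to\HH$ be the projection onto $H^{0,1}(\Sigma_a)$ along
$H^{1,0}(\Sigma_a)$. Both $\Pi_a$ and the norm $\|\cdot\|$ which $\Sigma_a$
induces on $\HH$ depend smoothly on $a\in\overline{B}$.

For $a=(a_j)$ and $t\geq1$, put $t\cdot a=(t^ja_j)$, so that
$\Phi_H(E,t\theta)=t\cdot\Phi_H(E,\theta)$. Multiplication by $t$ in
$T^{\ast}X$ identifies $\Sigma_a$ with $\Sigma_{t\cdot a}$ as curves over
$X$. Thus the same $S$, $\HH$ and $\Pi_a$ serve for all the open sets
\[
 \Ut=\Phi_H^{-1}(t\cdot B)\subset\MH'\qquad(t\geq1).
\]
From now on, $(E,\theta)$ is a point of $\Ut$ lying over $t\cdot a$, and
$\Pi=\Pi_a$.

\subsubsection{The connection form}

Every component of $S$ has non-empty boundary, so $L_{|S}$ has a smooth frame
$e$. Define a $1$-form $\alpha$ on $S$ by $\nabla^Le=\alpha\,e$. It is closed
by Proposition \ref{prop:flat}. We lift $\vartheta$ to a purely imaginary
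element of $\HH$.

\begin{lem}
\label{lem:periods}
The class $[\alpha]-\vartheta-[\omega]$ lies in the lattice
$H^1(S,\pi\ii\,\ZZ)$. Moreover, $[\re\alpha]\in\HH$ and
\begin{equation}
\label{eq:omega}
 [\omega]=2(\id-\Pi)[\re\alpha].
\end{equation}
If $|e|_h=1$, then $|\re\alpha|\leq|\nabla p|$ at every point of $S$.
\end{lem}
\pf
Along a loop $\gamma$ in $S$, the monodromy of $\nabla^L$ is the product of
those of $\nablau+\omega$ and $\nabla^N$. That is,
$\exp(-\int_{\gamma}\alpha)=\pm\exp(-\int_{\gamma}(\vartheta+\omega))$, which
is the first claim. Taking real parts gives
$[\re\alpha]=\frac12[\omega+\overline{\omega}]$, and (\ref{eq:omega})
follows. From $e=pe$, we get $\nabla e=(\nabla p)e+\alpha e$. If $|e|_h=1$,
then $\re h(\nabla e,e)=0$, and so $\re\alpha=-\re h((\nabla p)e,e)$.
\hfill\qed

\subsubsection{A formula for $\beta-\mu$}

Let $v=\phi+\psi\in T$, and take a path of solutions
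$(\nabla(\tau),\theta(\tau))$ satisfying (\ref{eq:path}). It lies over
$t\cdot a(\tau)$ for a smooth path $a(\tau)$ in $B$. It gives smooth families
of eigenprojections $p(\tau)$ on $S$ and of projections
$\Pi(\tau)=\Pi_{a(\tau)}$ of $\HH$. Define a $1$-form on $S$ by
\begin{equation}
\label{eq:rho}
 \rho=\tr\bigl((p-p^{\dagger})\psi\bigr)+\tr\bigl(p\,[\dot p,\nabla p]\bigr).
\end{equation}

\begin{prop}
\label{prop:variation}
The form $\rho$ is closed, its class lies in $\HH$, and
\begin{equation}
\label{eq:key}
 [\beta(v)-\mu(v)]=\Pi[\rho]+\dot\Pi[\omega].
\end{equation}
\end{prop}
\pf
For small $\tau$, the section $p(\tau)e$ is a frame of the image of $p(\tau)$
on $S$. Its connection form $\alpha(\tau)$ is closed, depends smoothly on
$\tau$, and is determined by
\[
 p(\tau)\,\nabla(\tau)\bigl(p(\tau)e\bigr)=\alpha(\tau)\,p(\tau)e.
\]
Since $p(\tau)^2=p(\tau)$, we have $p\,\dot p\,p=0$ and $p(\nabla p)p=0$. We
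differentiate the displayed equation and apply $p$. This gives
\[
 \dot\alpha\,e=p\,\dot\nabla e+p\,\dot p\,\nabla e+p\,\nabla(\dot p\,e).
\]
The second term equals $p\,\dot p\,(\nabla p)e$, because
$\nabla e=(\nabla p)e+\alpha e$. The third equals $-p(\nabla p)\dot p\,e$, as
we see by applying $p\circ\nabla$ to $p\,\dot p\,e=0$. Hence, by
(\ref{eq:path}) and Lemma \ref{lem:nu},
\begin{equation}
\label{eq:alphadot}
 \dot\alpha=\tr\bigl(p(\psi-\psi^{\dagger})\bigr)
 +\tr\bigl(p\,[\dot p,\nabla p]\bigr)
 =\mu(v)-\overline{\mu(v)}+\rho.
\end{equation}
In particular, $\rho$ is closed.

We now apply Lemma \ref{lem:periods} for each $\tau$, with a smooth lift
$\vartheta(\tau)$. By (\ref{eq:omega}), the class $[\omega(\tau)]$ is smooth
in $\tau$. So $[\alpha(\tau)]-\vartheta(\tau)-[\omega(\tau)]$ is a continuous
path in a lattice, and it is constant. Together with (\ref{eq:alphadot}),
this gives
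\[
 \bigl[\mu(v)-\overline{\mu(v)}\bigr]+[\rho]
 =d\vartheta(v)+\frac{d}{d\tau}\Big|_{\tau=0}[\omega(\tau)].
\]
Every term other than $[\rho]$ lies in $\HH$, hence so does $[\rho]$. Apply
$\Pi$. The first term becomes $[\mu(v)]$, since $\mu(v)$ is anti-holomorphic
on all of $\Sigma$. The term $d\vartheta(v)$ becomes $[\beta(v)]$ by
definition. The last term becomes $-\dot\Pi[\omega]$, since
$\Pi(\tau)[\omega(\tau)]=0$ for all $\tau$. This proves (\ref{eq:key}).
\hfill\qed

\section{Comparison of the two metrics}

\subsection{Reduction to the comparison of $\beta$ and $\mu$}

\begin{prop}
\label{prop:linear}
Fix a point of $\MH'$ and $\epsilon\geq0$. If
$\|\beta(v)-\mu(v)\|\leq\epsilon\|v\|_H$ for all $v\in T$, then
\[
 \bigl|\,\|v\|_{\sfl}-\|v\|_H\bigr|\leq2\epsilon\|v\|_H
 \qquad\mbox{for all $v\in T$.}
\]
\end{prop}
\pf
For $u\in\Tver$, (\ref{eq:J}) and (\ref{eq:nu}) give
\[
 \|u\|_H^2=-2\ii\int_{\Sigma}\beta(u)\wedge\nu(Ju)
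 =\langle\beta(u),\mu(u)\rangle.
\]
Hence $\bigl|\,\|u\|_H^2-\|\mu(u)\|^2\bigr|\leq\epsilon\|u\|_H\|\mu(u)\|$.
For $u\neq0$, we divide by $\|u\|_H+\|\mu(u)\|$. Thus
\begin{equation}
\label{eq:vertical}
 \bigl|\,\|u\|_H-\|\mu(u)\|\,\bigr|\leq\epsilon\|u\|_H
 \qquad(u\in\Tver).
\end{equation}

Since $\Tver$ is Lagrangian, (\ref{eq:J}) shows that $T$ is the
$g_H$-orthogonal direct sum of $\Tver$ and $J\Tver$. Write $v=u_1+Ju_2$ with
$u_1,u_2\in\Tver$. As $\nu$ vanishes on $\Tver$, we have $\mu(v)=\mu(u_1)$
and $\nu(v)=\overline{\mu(u_2)}$. Consider the three vectors
\[
 \bigl(\|\beta(v)\|,\|\nu(v)\|\bigr),\qquad
 \bigl(\|\mu(u_1)\|,\|\mu(u_2)\|\bigr),\qquad
 \bigl(\|u_1\|_H,\|u_2\|_H\bigr)
\]
in the Euclidean plane. The first has length $\|v\|_{\sfl}$, and the third
has length $\|v\|_H$. The second is within $\epsilon\|v\|_H$ of the first by
the hypothesis, and within $\epsilon\|v\|_H$ of the third by
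(\ref{eq:vertical}).
\hfill\qed

\subsection{Estimate of $\beta-\mu$}

We keep the setting of \S\ref{subsec:setting}. Below, $C$ and $c$ are
positive constants which may change from line to line. They are independent
of $t\geq1$, of the point of $\Ut$, and of $v$.

\begin{prop}
\label{prop:estimate}
At every point of $\Ut$, we have
$\|\beta(v)-\mu(v)\|\leq Ce^{-ct}\|v\|_H$ for all $v\in T$.
\end{prop}
\pf
The compact set $\bigcup_{a\in\overline{B}}D(a)$ is disjoint from $W$. Choose
finitely many closed coordinate discs $\{|z|\leq1\}$ in its complement, such
that the smaller discs $\{|z|<1/8\}$ cover $W$. By the compactness of
$\overline{B}$, the hypothesis of Proposition \ref{prop:disc} holds on these
discs for all $t\geq 1$ and all points of $\Ut$, with a single $M$. Hence,
for the metric on $S$ pulled back from $X$,
\begin{equation}
\label{eq:small}
 \sup_W|\theta|\leq Ct,\qquad
 \sup_S|p|\leq C,\qquad
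 \|p-p^{\dagger}\|_{L^2(S)}+\|\nabla p\|_{L^2(S)}\leq Ce^{-ct}.
\end{equation}

On the smaller discs, in unitary frames, $f/t$ therefore stays in a fixed
compact set of matrices with distinct eigenvalues. The eigenprojections of a
matrix and the coefficients of its characteristic polynomial have bounded
derivatives on such a set. Now $p(\tau)$ and $a(\tau)$ are obtained from
$\theta(\tau)/t$ by these operations, and $\dot\theta=\phi$. So
$|\dot p|\leq C|\phi|$ on $S$, and $|\dot a|\leq C|\phi|$ on $W$. The
$L^2$-norm over $W$ is a norm on the finite-dimensional space $\AH$. It
follows that
\begin{equation}
\label{eq:dots}
 \|\dot p\|_{L^2(S)}+\|\dot\Pi\|\leq C\|v\|_H,
\end{equation}
where $\|\dot\Pi\|$ is the operator norm.

By Poincar\'e duality, the class of a closed $1$-form $\xi$ on $S$ is
determined by its integrals against finitely many fixed closed $1$-forms with
compact support in the interior of $S$. The norms on $\HH$ given by
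$a\in\overline{B}$ are uniformly equivalent. Hence
$\|[\xi]\|\leq C\|\xi\|_{L^1(S)}$ whenever $[\xi]\in\HH$.

We use this twice. First, Lemma \ref{lem:periods} with a unit frame and
(\ref{eq:small}) give
\begin{equation}
\label{eq:omega-small}
 \|\omega\|\leq C\|\nabla p\|_{L^1(S)}\leq Ce^{-ct}.
\end{equation}
Second, (\ref{eq:rho}), the Cauchy--Schwarz inequality, (\ref{eq:small}) and
(\ref{eq:dots}) give
\[
 \|[\rho]\|\leq
 C\|p-p^{\dagger}\|_{L^2(S)}\|\psi\|_{L^2(S)}
 +C\|\dot p\|_{L^2(S)}\|\nabla p\|_{L^2(S)}
 \leq Ce^{-ct}\|v\|_H.
\]
By Proposition \ref{prop:variation}, we conclude that
$\|\beta(v)-\mu(v)\|\leq\|[\rho]\|+\|\dot\Pi\|\,\|\omega\|
\leq Ce^{-ct}\|v\|_H$.
\hfill\qed

\begin{rem}
The connection on $L_{|\Sigma^{\circ}}$ induced by $\nablau$ and $\nabla^N$
is that of the limiting configuration of {\rm\cite{MSWW1,MS}}. The inequality
{\rm(\ref{eq:omega-small})} says that $\nabla^L$ is exponentially close to
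it. In our argument, it takes the place of the convergence theorem of
{\rm\cite{MS}}.
\hfill\qed
\end{rem}

\subsection{Main theorem}

Both metrics are Hermitian for the natural complex structure of $\MH'$. Hence
the real automorphism $s_{\RR}$ underlying $s$ is the one which relates the
Riemannian metrics $\re g_H$ and $\re g_{\sfl}$.

\begin{thm}
\label{thm:main}
Let $K\subset\MH'$ be compact. There are $B_1,B_2>0$ such that
\[
 \bigl|(s-\id)_{(E,t\theta)}\bigr|_{g_{\sfl}}\leq B_1e^{-B_2t},
 \qquad
 \bigl|(s_{\RR}-\id)_{(E,t\theta)}\bigr|_{\re g_{\sfl}}\leq B_1e^{-B_2t}
\]
for all $(E,\theta)\in K$ and $t\geq1$.
\end{thm}
\pf
Finitely many balls $B$ as in \S\ref{subsec:setting} cover $\Phi_H(K)$. If
$\Phi_H(E,\theta)\in B$, then $(E,t\theta)\in\Ut$. By
Proposition \ref{prop:estimate}, the hypothesis of
Proposition \ref{prop:linear} holds at $(E,t\theta)$ with
$\epsilon=Ce^{-ct}$, where $C$ and $c$ depend only on $K$.

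Choose $t_0\geq1$ such that $\epsilon\leq1/4$ for $t\geq t_0$. The
automorphisms $s$ and $s_{\RR}$ are self-adjoint for the semi-flat metric,
and each of their eigenvalues is a value of $\|v\|_H^2/\|v\|_{\sfl}^2$. For
$t\geq t_0$, Proposition \ref{prop:linear} places these values between
$(1+2\epsilon)^{-2}$ and $(1-2\epsilon)^{-2}$, hence within $12\epsilon$
of $1$. This proves both estimates for $t\geq t_0$, with $B_2=c$.

The points $(E,t\theta)$ with $(E,\theta)\in K$ and $1\leq t\leq t_0$ form a
compact subset of $\MH'$, on which $s$ is bounded. After enlarging $B_1$, the
estimates hold for all $t\geq1$.
\hfill\qed

\end{document}
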